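# Asymmetric discrete solitons in $\mathcal{PT}$-symmetric oligomers with complex-valued couplings: uniqueness and stability at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a chain of optical dimers described by two discrete nonlinear Schrödinger (DNLS) equations with a complex-valued linear coupling. Its fundamental solitons are onsite or intersite, and symmetric, antisymmetric or asymmetric between the arms. Earlier studies rely on perturbation series, variational approximations and computation. We treat every horizontal coupling and every gain-loss parameter. For each centring, an asymmetric soliton exists exactly when the propagation constant exceeds a single threshold. It is unique and nondegenerate, so its branch has no folds in the propagation constant and no secondary bifurcations. All three intersite solitons are always unstable. The asymmetric onsite soliton is the unique ground state, and it is spectrally stable exactly when the slope of its power is nonnegative. At weak coupling its whole branch is stable. At strong coupling it is unstable near the threshold.

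## 1 Introduction

Parity-time ($\mathcal{PT}$) symmetry allows a system with gain and loss to keep a real spectrum [1]. The simplest optical example is a dimer, a pair of coupled waveguides. The gain-loss parameter may also enter through the coupling itself [2].

Arrays of dimers are modelled by coupled DNLS equations. Their solitons have been continued from the anticontinuum limit [3] and studied asymptotically and numerically at larger coupling [4]. Kirikchi and Karjanto [5] considered the array with complex-valued coupling and identified six families of fundamental solitons. They expanded the eigenvalues for small horizontal coupling and small gain-loss parameter. From their computations they concluded that the intersite families are always unstable, and that the asymmetric onsite family is stable wherever it exists.

For real coupling, Herring et al. [6] studied the asymmetric branch by a variational approximation and numerical continuation. They observed a change from a supercritical to a subcritical bifurcation as the lattice coupling grows. The continuous coupler is treated in [7–9]. For a single chain there are rigorous results near the two limits [10, 11], exponential asymptotics [12] and accelerated series [13]. We know of no earlier proof of uniqueness or nondegeneracy of the asymmetric lattice solitons at general coupling.

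In this paper we remove both smallness assumptions of [5]. The main new step is a monotone combination of two discrete Wronskians, which excludes an even kernel at every asymmetric soliton. Three general ideas are borrowed. We pass from nondegeneracy to uniqueness by continuation, as in [14]. We use positivity of the Fourier transform, as in [15], and band-limited interpolation, as in [16].

Section 2 presents the model and classifies its fundamental solitons. Section 3 treats their stability. Section 4 examines weak and strong coupling and compares the results with published computations. Section 5 concludes.

## 2 Mathematical model

The equations of [5] are
$$
\begin{aligned}
\dot u_n&=i|u_n|^2u_n+i\epsilon\Delta u_n+(i+\gamma)v_n,\\
\dot v_n&=i|v_n|^2v_n+i\epsilon\Delta v_n+(i-\gamma)u_n,
\end{aligned}\tag{1}
$$
where $n\in\mathbb Z$, $\epsilon>0$, $\gamma\in\mathbb R$ and $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$. Multiplying $v$ by $e^{-i\arctan\gamma}$ turns both couplings into $i\kappa$, where $\kappa=\sqrt{1+\gamma^2}$. Thus (1) is equivalent to the Hamiltonian system of [6].

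We set
$$
(u_n,v_n)=\sqrt\epsilon\,e^{i\omega t}(A_n,e^{i\arctan\gamma}B_n),\qquad
a=\frac{\omega-\kappa}{\epsilon},\quad k=\frac\kappa\epsilon,\quad b=a+2k .
$$
A real profile $U=(A,B)$ satisfies
$$
HU=U^3,\qquad H=\begin{pmatrix}-\Delta+a+k&-k\\-k&-\Delta+a+k\end{pmatrix}.\tag{2}
$$
Powers and inequalities are componentwise. Unless stated otherwise $a>0$, so $\ell^2$ solutions decay exponentially. We write $L_+=H-3U^2$ and $L_-=H-U^2$.

**Definition.** A nonzero real $\ell^2$ solution of (2) is *intersite* if $U_{-1-n}=U_n$ and $U_n$ is nonincreasing for $n\ge0$. It is *onsite* if the Fourier transforms of $A$ and $B$ are nonnegative. A solution of either type is *fundamental*. It is *symmetric* if $A=B$ and *asymmetric* otherwise.

Onsite solitons will turn out to be positive and single-humped about $n=0$. The words even and odd refer to reflection about the centre of the soliton.

Symmetric solitons are $(\phi_a,\phi_a)$, where
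$$(-\Delta+a)\phi_a=\phi_a^3.\tag{3}$$
The *antisymmetric* solitons are $(\phi_b,-\phi_b)$, for which only $b>0$ is needed. Let $L=-\Delta+a-3\phi_a^2$.

**Theorem 1.** *Fix $\epsilon>0$, $\gamma\in\mathbb R$ and one of the two types.*

1. *For each $a>0$, equation (3) has exactly one solution $\phi_a$ of this type.*
2. *There is exactly one $\omega_c>\kappa$ at which the lowest eigenvalue of $L$ equals $-2k$. It increases strictly with $|\gamma|$, and $2\kappa-2\epsilon<\omega_c\le2\kappa$.*
3. *There is no asymmetric soliton for $\kappa<\omega\le\omega_c$. For $\omega>\omega_c$ there is exactly one, up to exchanging $A$ and $B$. It is analytic in $(\omega,\epsilon,\gamma)$ and tends to the symmetric soliton as $\omega\downarrow\omega_c$.*
4. *At the asymmetric soliton $L_+$ is invertible. It has exactly one negative eigenvalue in the onsite case and exactly two in the intersite case.*
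5. *Let $\omega_c$ be the onsite threshold. Every ground state, meaning a minimizer of $\langle HU,U\rangle/\|U\|_4^2$, is the symmetric onsite soliton if $\omega\le\omega_c$ and the asymmetric one if $\omega>\omega_c$, up to a translation, a constant factor and exchange of the arms.*

The proof occupies the rest of this section.

### 2.1 Dimers

In the normal modes $p=(A+B)/2$ and $q=(A-B)/2$ of a dimer, (2) reads
$$
(-\Delta+a)p=(p^2+3q^2)p,\qquad(-\Delta+b)q=(3p^2+q^2)q,\tag{4}
$$
and
$$
L_+=\begin{pmatrix}-\Delta+a-3p^2-3q^2&-6pq\\-6pq&-\Delta+b-3p^2-3q^2\end{pmatrix}.
$$
An isolated asymmetric dimer has $\epsilon p^2=(\omega+2\kappa)/4$ and $\epsilon q^2=(\omega-2\kappa)/4$.

We say that a solution has property (D) if $L_+$ is positive definite on sequences supported in $n\ge1$. The essential spectrum of $L_+$ lies in $[a,\infty)$, so (D) is an open condition.

**Lemma 1.** *Assume (D). Let $m\ge0$ and $Y\in\ell^2$, with $Y_m\ge0$ and $(L_++R)Y\ge0$ for $n>m$, where $R\ge0$ is bounded and diagonal. Then $Y_n\ge0$ for $n\ge m$. This holds in the components $(A,B)$, and also in the components $(p,q)$ if $pq\ge0$.*

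*Proof.* Let $X\ge0$ be the negative part of $Y$ on $n>m$. The off-diagonal entries of $L_+$ are nonpositive, so $0\le\langle(L_++R)Y,X\rangle\le-\langle L_+X,X\rangle$. Hence $X=0$. ∎

By (2), the difference $W_n=U_{n-1}-U_n$ satisfies
$$(L_+W)_n=(U_{n-1}+2U_n)W_n^2.\tag{5}$$

**Lemma 2.** *Let $U$ be an even solution with (D) and $U_0>0$. If it is centred at a site, assume also $U_0>U_1$. Then $U$ is positive and strictly decreasing for $n\ge0$. After exchanging the arms if necessary, either $q\equiv0$ or $q>0$.*

*Proof.* Lemma 1 with $R=2U^2$ gives $U\ge0$. Next apply it to (5), starting from $W_0=0$ or from $W_1>0$ according to the centring. This gives $W_n\ge0$ for $n\ge1$. By (5), a zero of $W$ would spread to all neighbouring sites of the ladder and force $U=0$.

Arrange that $q_0\ge0$, and let $\eta$ be the negative part of $q$ on $n\ge1$. Testing the second equation of (4) with $\eta$ shows that the form of $L_+$ is nonpositive at $(0,\eta)$. Hence $\eta=0$. A zero of $q$ spreads in the same way. ∎

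### 2.2 Intersite discrete solitons

For an intersite soliton, $W_0=0$ and $W_n\ge0$ for $n\ge1$. Zeros spread as above, so $W$ and $L_+W$ are positive for $n\ge1$. For $X$ supported there, the ground-state substitution gives $\langle L_+X,X\rangle\ge\sum(L_+W/W)X^2$. Thus (D) holds and Lemma 2 applies.

For this type we use the centred transform $\hat U(\theta)=\sum U_ne^{-i(n+1/2)\theta}$. We say that (M) holds if $\hat U$ is nonincreasing on $[0,\pi]$.

**Lemma 3.** *If an intersite soliton satisfies (M), then $-\hat U'(\theta)/\sin(\theta/2)>0$ on $[0,\pi]$, and $L_+$ has an odd negative direction.*

*Proof.* The transform is even and analytic, and $\hat U(2\pi-\theta)=-\hat U(\theta)$. So it decreases strictly on $[0,2\pi]$ and is positive on $(-\pi,\pi)$.

Products of sequences become convolutions on $\mathbb R/4\pi\mathbb Z$. For even $F,G$ that decrease strictly on $[0,2\pi]$,
$$
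-(F*G)'(\theta)=\frac1{4\pi}\int_0^{2\pi}(-F'(s))\,[G(\theta-s)-G(\theta+s)]\,ds .
$$
This is positive on $(0,2\pi)$ and has positive derivative at $0$. Hence $\widehat{U^3}$ has the claimed strict monotonicity, and it vanishes at $\pi$. The entries of $\hat H^{-1}$ are
$$\tfrac12\big[(a+2-2\cos\theta)^{-1}\pm(b+2-2\cos\theta)^{-1}\big].$$
They are positive and decreasing on $[0,\pi]$, so the first claim follows from $\hat U=\hat H^{-1}\widehat{U^3}$.

Now define $U^s$ by $\widehat{U^s}=e^{is\theta}\hat U$ on $[-\pi,\pi]$. Then $\langle HU^s,U^s\rangle$ does not depend on $s$. The fourfold convolution on $\mathbb R$ of $\hat A\,1_{[-\pi,\pi]}$ is positive on $(-4\pi,4\pi)$ and zero elsewhere, and likewise for $B$. Poisson summation therefore gives
$$\|U^s\|_4^4=c_0-c_1\cos2\pi s,\qquad c_1>0 .$$
Differentiate the action $\frac12\langle HU^s,U^s\rangle-\frac14\|U^s\|_4^4$ twice at $s=0$. Since $U$ is a critical point, $\langle L_+X,X\rangle=-\pi^2c_1<0$ for the odd sequence $X=\partial_sU^s|_{s=0}$. ∎

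### 2.3 Onsite discrete solitons

**Lemma 4.** *An onsite soliton is even and has $\hat U>0$. The operator $L_+$ is positive definite on odd sequences.*

*Proof.* A real sequence with real transform is even. A nonzero component of $\hat U$ is analytic and nonnegative, so its convolution cube is positive. Hence $\hat U=\hat H^{-1}\widehat{U^3}>0$.

For real odd $X$, write $\hat X=i(\sigma_A\hat A,\sigma_B\hat B)$ with real odd functions $\sigma_A,\sigma_B$. Equation (2) and Parseval's identity give, with normalized measures,
$$
\langle L_+X,X\rangle=k\int\hat A\hat B(\sigma_A-\sigma_B)^2
+\frac14\sum_{C=A,B}\int\Big(\sum_{j=1}^4\sigma_C(\theta_j)\Big)^2\prod_{j=1}^4\hat C(\theta_j).
$$
The last integral runs over $\theta_1+\dots+\theta_4\equiv0\pmod{2\pi}$. If it vanishes, then $\sum_j\sigma_C(\theta_j)=0$ almost everywhere. Integrating over $\theta_2$ and $\theta_3$ gives $\sigma_C=0$. ∎

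Odd extension now yields (D). Also $\hat U>0$ implies $U_0>|U_1|$. So Lemma 2 applies to onsite solitons too.

### 2.4 Profile estimates

For a fundamental soliton with $q\ge0$, put
$$
V=p^2+3q^2,\qquad z_n=\frac{p_{n+1}}{p_n},\qquad\mu_n=\frac{z_n}{z_{n-1}},\qquad\tau_n=\frac{q_n}{p_n}<1 .
$$
If $q>0$, put also $x_n=\tau_{n+1}/\tau_n$. By (4),
$$1/z_{n-1}+z_n=2+a-V_n,\tag{6}$$
where $z_{-1}=1$ in the intersite case and $z_{-1}=1/z_0$ in the onsite case.

**Lemma 5.** *For $n\ge0$,*
$$\frac{V_n}{2+a}\le1-\mu_n\le\min\big(z_nV_n,\ \tfrac12p_n^2+\tfrac94q_n^2\big),\tag{7}$$
$$z_n^3\le z_{n+1}<z_n,\qquad z_n+1/z_n\le2+a,\qquad V_0\le1/z_0.\tag{8}$$
*If $q>0$, then $A_0B_0>k$ and*
$$\tfrac13<x_n<1,\qquad x_n\ge z_n^2,\qquad x_n^2\ge\tfrac35z_n^2,\tag{9}$$
$$z_n(1-x_n)(1+3\tau_n^2)\le\tfrac83(1-z_n),\qquad\tau_0^2-\tau_n^2\le\frac{p_0-p_n}{p_0+p_n}.\tag{10}$$

*Proof.* We use the following fact.

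**(W)** *Let $w,\tilde w$ be positive, even and decaying. If $d=\Delta w/w-\Delta\tilde w/\tilde w$ decreases strictly for $n\ge0$, then $d_0>0$ and $\tilde w/w$ decreases strictly for $n\ge0$.*

Indeed, $K_n=\tilde w_nw_{n+1}-\tilde w_{n+1}w_n$ has increments $w_n\tilde w_nd_n$ and tends to $0$, while $K_{-1}$ is $0$ or $-K_0$. The increments must therefore be first positive and then negative, so $K_n>0$.

*Step 1.* If $q>0$, apply (W) to $(p,q)$, for which $d=2(AB-k)$. This gives $A_0B_0>k$ and $x_n<1$. In all cases, therefore, $V_{n+1}\le z_n^2V_n$.

*Step 2.* Telescoping with (4) gives
$$p_n^2(1-\mu_n)=p_n^2-p_{n-1}p_{n+1}=\sum_{m\ge n}p_mp_{m+1}(V_m-V_{m+1}).\tag{11}$$
Hence $0<1-\mu_n\le z_nV_n$. Thus $z_n$ decreases, and passing to the limit in (6) gives $z_n+1/z_n\le2+a$. Since $V/p^2$ is nonincreasing,
$$(2+a)p_mp_{m+1}(V_m-V_{m+1})\ge(p_m^2+p_{m+1}^2)(V_m-V_{m+1})\ge p_m^2V_m-p_{m+1}^2V_{m+1}.$$
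Summation proves the lower bound in (7).

Equation (11) also gives
$$1-\mu_n\ge(1-z_n^2)z_nV_n+z_n^2(1-\mu_{n+1}).$$
As $z_nV_n\ge1-\mu_n$, it follows that $\mu_{n+1}\ge\mu_n\ge\mu_0\ge z_0^2\ge z_n^2$. At $n=0$ the same inequality gives $z_0V_0\le1$. This proves (8).

*Step 3.* Let $q>0$. Define $\Gamma(z)>0$ by $1/\Gamma-\Gamma=3(1/z-z)$. Let $\tilde w$ be a positive even sequence with $\tilde w_{n+1}/\tilde w_n=\Gamma(z_n)$. The function $\varphi(z)=\Gamma(z)-3z$ satisfies
$$\varphi(e^s)=\sqrt{9\cosh^2s-8}-3\cosh s,$$
which is even and increases with $|s|$. For the pair $(q,\tilde w)$, equations (4) and (6) give
$$d_n=\text{const}+8q_n^2-\varphi(z_{n-1})-\varphi(z_n).$$
This decreases strictly, so (W) yields $x_nz_n>\Gamma(z_n)$. Dropping the index, we obtain
$$z^2x(3-x)<3x-1 .$$
In particular $x>1/3$. The bound $x\ge z^2$ follows from $x^2(3-x)-(3x-1)=(1-x)^3$. The last bound in (9) follows because, with $x=\frac12+e$ and $|e|\le\frac12$,
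$$5x^3(3-x)-3(3x-1)=\tfrac1{16}-\tfrac e4+e^2(15+5e-5e^2)\ge\tfrac1{16}-\tfrac e4+11e^2>0 .$$

*Step 4.* We have
$$
\begin{aligned}
p_mp_{m+1}(p_m^2-p_{m+1}^2)&\le\tfrac12(p_m^4-p_{m+1}^4),\\
p_mp_{m+1}(q_m^2-q_{m+1}^2)&\le\tfrac34(p_m^2q_m^2-p_{m+1}^2q_{m+1}^2).
\end{aligned}
$$
Since $q_{m+1}\ge z_m^3q_m$, the second inequality reduces to $4(z-z^7)\le3(1-z^8)$. This is $4\sinh3s\le3\sinh4s$ with $z=e^{-s}$. Inserting both inequalities in (11) completes (7).

*Step 5.* The sequence $B=p(1-\tau)$ decreases, which means $\tau_nz_n(1-x_n)\le(1-\tau_n)(1-z_n)$. Together with $x_n\ge z_n^2$, this gives
$$z_n(1-x_n)\le(1-z_n)\min(2,\,1/\tau_n-1).$$
The function $(1+3\tau^2)\min(2,1/\tau-1)$ has its maximum $8/3$ at $\tau=1/3$. This proves the first part of (10).

Finally, put $r=p_n/p_0$ and $y=1-\tau_n$. Then $B_0\ge B_n$ gives $\tau_0\le1-ry$. Hence
$$\tau_0^2-\tau_n^2\le(1-r)\,y\,(2-(1+r)y)\le\frac{1-r}{1+r}.\qquad∎$$

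### 2.5 Nondegeneracy of asymmetric solitons

**Proposition 6.** *At every asymmetric fundamental soliton, $L_+$ has no even kernel.*

*Proof.* Take $q>0$. Suppose that $X=(pf,qg)$ is a nonzero real even kernel element, written in the components $(p,q)$. Define the Wronskians
$$\Phi_n=p_np_{n+1}(f_{n+1}-f_n),\qquad\Psi_n=q_nq_{n+1}(g_{n+1}-g_n).$$
Both tend to zero. With $\nabla\Phi_n=\Phi_n-\Phi_{n-1}$, the kernel equation becomes
$$\nabla\Phi=-2p^4(f+3\tau^2g),\qquad\nabla\Psi=-2p^4\tau^2(3f+\tau^2g).\tag{12}$$
Consequently,
$$3\nabla\Psi-\tau^2\nabla\Phi=-16p^4\tau^2f,\qquad\nabla\Psi-3\tau^2\nabla\Phi=16q^4g.\tag{13}$$
Evenness gives $(\Phi_0,\Psi_0)=c(\nabla\Phi_0,\nabla\Psi_0)$, with $c=1$ in the intersite case and $c=\frac12$ in the onsite case.

*Step 1: signs.* Suppose that $f_n,g_n\ge0$ and that they are not both zero. By Lemma 1, $X\ge0$ on $m>n$. By the recurrence, $X$ does not vanish identically there. Hence
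$$\Phi_n=2\sum_{m>n}p_m^4(f_m+3\tau_m^2g_m)>0 .$$
The same holds with all signs reversed. At $n=0$ either case contradicts (12). Also $X_0\neq0$, since an even solution is determined by $X_0$. So we may assume
$$f_0<0<g_0 .$$

*Step 2: a growth bound.* Let $n\ge1$, $g_n>f_n$ and $\Phi_n<0$. Step 1 gives $f_n<0$. We claim that
$$|\Phi_n|\le p_n^2S_n|f_n|,\qquad S_n=\frac{z_{n-1}(1-\mu_n)}{1-z_{n-1}}.\tag{14}$$
Since $q$ is positive and decreasing, the $A$-component of (5) dominates its $B$-component. Thus $L_+W\ge0$ on $n\ge1$ in the components $(p,q)$ as well.

Put $\nu=|f_n|/(1/z_{n-1}-1)$. At site $n$, the first component of $X+\nu W$ vanishes. The second is nonnegative, because $x_{n-1}<1$ and $g_n>f_n$. Lemma 1 gives $p_{n+1}f_{n+1}\ge-\nu(p_n-p_{n+1})$, which is (14).

*Step 3: a monotone quantity.* Set
$$\Lambda_n=\Psi_n-\tau_{n+1}^2\max(3\Phi_n,\Phi_n/3).$$
We show that $\Lambda_n\ge\Lambda_{n-1}$ whenever $n\ge1$ and $g_n>f_n$.

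If $\Phi_n\ge0$, then $g_n\ge0$ by Step 1, and (13) gives
$$\Lambda_n\ge\Psi_n-3\tau_n^2\Phi_n\ge\Psi_{n-1}-3\tau_n^2\Phi_{n-1}\ge\Lambda_{n-1}.\tag{15}$$
If $\Phi_n<0$, then (13) gives
$$3\Lambda_n=3\Psi_{n-1}-\tau_n^2\Phi_{n-1}+\tau_n^2\big[16p_n^4|f_n|-(1-x_n^2)|\Phi_n|\big].\tag{16}$$
By (7), (10) and (8),
$$(1-x_n^2)S_n\le\frac{2(1-x_n)z_nV_n}{1-z_{n-1}}\le\frac{16}3p_n^2\,\frac{1-z_n}{1-z_{n-1}}\le16p_n^2 .$$
So the bracket in (16) is nonnegative by (14), and again $\Lambda_n\ge\Lambda_{n-1}$.

Moreover, $\frac13<x_n<1$ implies
$$q_nq_{n+1}\big[(g-f)_{n+1}-(g-f)_n\big]=\Psi_n-\tau_n\tau_{n+1}\Phi_n\ge\Lambda_n.\tag{17}$$
Suppose that $g_n>f_n$ and $\Lambda_n>0$ at one site $n\ge0$. By induction both inequalities persist, and $\Lambda$ is nondecreasing from that site on. This contradicts $\Lambda_n\to0$. It remains to find such a site.

*Step 4: the two central sites.* If $\Phi_0\ge0$, then $\Lambda_0\ge16cq_0^4g_0>0$ and we are done. Let $\Phi_0<0$. By (13),
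$$3\Psi_0=16cp_0^4\tau_0^2|f_0|-\tau_0^2|\Phi_0|.\tag{18}$$
Since $x_0>\frac13$, the identity in (17) gives $g_1>f_1$. If $\Phi_1\ge0$, then (15) and (18) give $\Lambda_1\ge\Psi_0+3\tau_1^2|\Phi_0|>0$.

The remaining case is $\Phi_0<0$ and $\Phi_1<0$. From (12) and $g_1>f_1$,
$$|\Phi_0|\le|\Phi_1|+2p_1^2V_1|f_1|.\tag{19}$$
Write $z=z_0$, $x=x_0$ and $\rho=|f_0|/|f_1|$. Combining (16), (18), (19), (14) and (7), we get
$$
\frac{3\Lambda_1}{\tau_0^2p_1^4|f_1|}\ge\frac{8\rho}{z^4}+16x^2-2(1-x^2)(1+3\tau_1^2)-\frac{z}{1-z}\Big(1-\frac{\tau_2^2}{\tau_0^2}\Big)\Big(\frac12+\frac94\tau_1^2\Big).
$$
By (8)–(10),
$$
\frac{\tau_2}{\tau_0}\ge z^8,\qquad\tau_0^2-\tau_1^2\le\frac{1-z}{1+z},\qquad\tau_0^2-\tau_2^2\le\frac{1-z^4}{1+z^4}\le4\,\frac{1-z}{1+z}.
$$
Using $\tau_1=x\tau_0$, we see that $\Lambda_1>0$ follows from
$$\frac{8\rho}{z^4}+\Big(15-\frac3{1+z}\Big)x^2>T(z):=2+\frac12\sum_{j=1}^{16}z^j.\tag{20}$$
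The function $T$ is increasing and convex, with $T(\frac35)<2.75$, $T(\frac45)<4$ and $T(1)=10$.

For $z\ge\frac35$, the left side of (20) exceeds $13x^2$, and we use (9) on two intervals.

- On $[\frac35,\frac45]$ we have $13x^2\ge7.8z^2$. The tangent to $7.8z^2$ at $\frac35$ takes the values $2.808$ and $4.68$ at the endpoints, so it lies above $T$.
- On $[\frac45,1]$ we have $13x^2\ge13z^4$. The tangent to $13z^4$ at $\frac45$ exceeds $5.3$ and $10.6$ at the endpoints, so it lies above $T$.

For $z\le\frac35$, (8) gives $V_1\le z^2V_0\le z$. Then (7) gives $1-\mu_1\le\mu_1z^2$, that is, $1-\mu_1\le z^2/(1+z^2)$. By (19) and (14),
$$
\rho=1-\frac{|\Phi_0|}{p_0p_1|f_1|}\ge1-z(S_1+2V_1)\ge1-\frac{z^4}{(1-z)(1+z^2)}-2z^2>0.04 .
$$
The left side of (20) therefore exceeds $2.4+12/9$, which is larger than $T(z)$.

Thus $\Lambda_1>0$ and $g_1>f_1$, and Step 3 gives the contradiction. ∎

### 2.6 Proof of Theorem 1

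We work in the Banach algebra $\mathcal X$ of even sequences with $\sum(1+n^2)|U_n|<\infty$. On it $L_+$ is a compact perturbation of the invertible operator $H$. Convergence in $\mathcal X$ implies $C^2$ convergence of the Fourier transforms.

*Compactness and openness.* Equation (6) gives $a<V_0<a+2$. Then (7) gives $1-z_0^2\ge1-\mu_0\ge a/(2+a)$. Hence
$$0\le q_n<p_n\le\sqrt{a+2}\,(1+a/2)^{-n/2},\qquad n\ge0.\tag{21}$$
So fundamental solitons are precompact in $\mathcal X$ when $(a,k)$ stays in a compact subset of $(0,\infty)\times[0,\infty)$. Their limits are nonzero and satisfy the same sign conditions.

For $k>0$, an even solution close to a fundamental one is fundamental. In the intersite case this follows from Lemma 2, and in the onsite case from $\hat U>0$. By Lemma 3, (M) is both open and closed along a branch. Wherever compactness and even nondegeneracy hold, the implicit function theorem therefore makes the number of solitons finite and locally constant.

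*Part 1.* By (D), $L$ is positive on even sequences vanishing at $n=0$, a subspace of codimension one. Also $\langle L\phi,\phi\rangle=-2\|\phi\|_4^4<0$. So on even sequences $L$ has one negative eigenvalue and no kernel. The number of solutions of (3) of the given type is thus independent of $a$.

As $a\to\infty$, (21) and $a<\phi_0^2<a+2$ show that $\phi/\sqrt a$ tends to the indicator of the central site or sites. The implicit function theorem in the parameter $1/a$ gives exactly one solution near this limit. It has the required type, by Lemma 2 or by positivity of its transform. In the intersite case the limiting transform is $2\cos(\theta/2)$, so (M) holds for large $a$ and hence for all $a$.

*Part 2.* Let $-2k_*(a)<0$ be the lowest eigenvalue of $L$. Let $\chi>0$ be its even eigenvector, with $\chi_0=1$. Applying (W) to $(\phi,\chi)$ shows that $k_*<\phi_0^2$ and that $\chi/\phi$ decreases.

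Put $h=\partial_a\phi/\phi$, so that $L(\phi h)=-\phi$. The sequence $\phi_n\phi_{n+1}(h_{n+1}-h_n)$ has increments $\phi^2-2\phi^4h$. In particular $2\sum\phi^4h=\sum\phi^2$.

We claim that $h$ is nonincreasing for $n\ge0$. Otherwise, at the first $n$ with $h_{n+1}>h_n$, we have $2\phi_n^2h_n<1$. Then $Y=(h_n-h)\phi$ vanishes at $n$ and satisfies $LY=\phi(1-2h_n\phi^2)>0$ beyond $n$. Lemma 1 gives $h_{n+1}\le h_n$, a contradiction.

Chebyshev's sum inequality, used twice, now gives
$$\sum\phi^2\chi^2h\ge\frac{\sum\phi^4h}{\sum\phi^4}\sum\phi^2\chi^2=\frac{\sum\phi^2}{2\sum\phi^4}\sum\phi^2\chi^2\ge\frac12\sum\chi^2 .$$
Differentiating the eigenvalue, we find
$$2k_*'(a)=\frac{6\sum\phi^2\chi^2h}{\sum\chi^2}-1\ge2.\tag{22}$$
As $a\to0$, (8) gives $z_0\to1$, and (6) then gives $\phi_0\to0$. So $k_*$ is an increasing bijection of $(0,\infty)$ with $a\le k_*(a)<a+2$. Part 2 follows with
$$\omega_c=\kappa+\epsilon\,k_*^{-1}(\kappa/\epsilon).$$

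*Part 3.* Fix $a$, and let $N(k)$ count the fundamental solitons with $q>0$. Suppose that such solitons converge to a limit with $q=0$. Since $q_n/q_0\le p_n/p_0$, a subsequence of $q/q_0$ converges to a nonzero nonnegative element of $\ker(L+2k)$. Therefore $k=k_*(a)$ in the limit.

By Proposition 6, $N$ is thus constant on $(0,k_*)$ and on $(k_*,\infty)$. Since $k<A_0B_0<a+2$, it vanishes on the second interval. It also vanishes at $k_*$, because a soliton there would continue to larger $k$.

As $k\to0$, each arm tends along subsequences to $0$ or $\phi_a$. The limit is nonzero and not symmetric, so it is $(\phi_a,0)$. There $L_+=L\oplus(-\Delta+a)$ is invertible on $\mathcal X$, and exactly one solution lies nearby for small $k$.

This solution has (D), and $B/k\to(-\Delta+a)^{-1}\phi_a$ in $\mathcal X$. In the onsite case it follows that $\hat U>0$. In the intersite case Lemma 2 applies, and (M) holds because the transforms of both limits have the strict monotonicity of Lemma 3.

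Hence $N=1$ on $(0,k_*)$, and (M) holds along the whole intersite branch. Analyticity follows from the implicit function theorem. The limit at $\omega_c$ follows from compactness and $N(k_*)=0$.

*Part 4.* The number of negative even eigenvalues is constant along the branch and equals one at $k=0$. In the onsite case the odd part is positive, by Lemma 4.

In the intersite case the odd part has a negative direction, by Lemma 3. Written on the half-line, the odd form is the even form plus $2|X_0|^2$. Its second min-max value is therefore positive.

*Part 5.* If $U$ is a minimizer, so is $|U|$, and a multiple of $|U|$ solves (2). Thus $|U|>0$, and equality of the quadratic forms forces a constant phase. We may take $U>0$.

Replacing $\hat U$ by $|\hat U|$ does not increase $\langle HU,U\rangle$ and does not decrease $\|U\|_4$. The new sequence is therefore a multiple of an onsite soliton, and $|\hat U|>0$. Equality in the coupling term gives $\hat A$ and $\hat B$ a common phase factor. Equality in the quartic term forces this factor to be a character $e^{im\theta}$. So $U$ is a translate of a multiple of an onsite soliton.

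At a minimizer $L_+$ has only one negative eigenvalue. At the symmetric soliton $L_+=L\oplus(L+2k)$ has two when $\omega>\omega_c$. Parts 1 and 3 finish the proof. ∎

For fixed $\omega>2\kappa$, the asymmetric solitons exist for every $\epsilon>0$. By (21) they concentrate on the central dimers as $\epsilon\to0$. They are therefore the global continuations of the families in [5].

## 3 Stability analysis

Let $P(\omega)=\sum(|u_n|^2+|v_n|^2)=\epsilon\|U\|^2$ be the power along a branch.

**Theorem 2.** *For all $\epsilon>0$ and $\gamma\in\mathbb R$ the following hold.*

1. *The symmetric, antisymmetric and asymmetric intersite solitons have a positive real eigenvalue wherever they exist.*
2. *The symmetric onsite soliton has a positive real eigenvalue for $\omega>\omega_c$. For $\omega\le\omega_c$ it is spectrally stable if and only if $\phi_a$ is spectrally stable in a single chain.*
3. *The asymmetric onsite soliton is spectrally stable if and only if $P'(\omega)\ge0$. It is orbitally stable in $\ell^2$ if $P'(\omega)>0$. If $P'(\omega)<0$, it has exactly one unstable eigenvalue, which is real.*

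Perturbing $U$ by $X+iY$ leads to the eigenvalue problem
$$\lambda X=\epsilon L_-Y,\qquad\lambda Y=-\epsilon L_+X.\tag{23}$$

### 3.1 Continuous spectrum

The operators $L_\pm$ are compact perturbations of $H$. The essential spectrum of (23) consists of the bands $\pm i[\omega-\kappa,\omega-\kappa+4\epsilon]$ and $\pm i[\omega+\kappa,\omega+\kappa+4\epsilon]$. It causes no instability.

### 3.2 Discrete spectrum

For a fundamental soliton, $U>0$ and $L_-U=0$. Hence $L_-\ge0$, with kernel spanned by $U$. A number $\lambda\ne0$ belongs to the spectrum of (23) exactly when $-\lambda^2/\epsilon^2$ belongs to the spectrum of the self-adjoint operator $L_-^{1/2}L_+L_-^{1/2}$. Unstable eigenvalues are therefore real, and their number is the negative index of $L_+$ on $U^\perp$.

#### 3.2.1 Intersite discrete soliton

Section 2.6 established (M) for the symmetric and asymmetric solitons. The odd negative direction of Lemma 3 is orthogonal to $U$, so both are unstable.

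For the antisymmetric soliton, perturbations with opposite components form an invariant subspace. On it, (23) is the single-chain problem for $\phi_b$, which is unstable by the same argument. This proves Part 1.

#### 3.2.2 Onsite discrete soliton

At the symmetric soliton, $L_+=L\oplus(L+2k)$, and the second summand acts on a subspace of $U^\perp$. That summand is nonnegative exactly when $\omega\le\omega_c$. This proves Part 2.

At the asymmetric soliton, $L_+$ is invertible with one negative eigenvalue, by Theorem 1. Its negative index on $U^\perp$ is then one if $\langle L_+^{-1}U,U\rangle>0$ and zero otherwise [17]. Differentiating (2) gives
$$P'(\omega)=-2\langle L_+^{-1}U,U\rangle,$$
which proves the spectral statements.

For orbital stability we use the theorem of Grillakis, Shatah and Strauss [18]. It states that a standing wave on a smooth branch is orbitally stable if $P'>0$ and the Hessian $L_+\oplus L_-$ has one negative eigenvalue, has kernel spanned by the phase mode, and has its remaining spectrum positive and bounded away from zero. These conditions on the Hessian were verified above. ∎

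## 4 Limiting couplings and comparison with numerical results

Both signs of $P'$ occur on the asymmetric onsite branch.

**Theorem 3.** *There are absolute constants $c_*,C_*>0$ such that the asymmetric onsite soliton has the following properties.*

1. *It is orbitally stable whenever $\omega>\omega_c$ and $\epsilon\le c_*\omega$. In particular, the whole branch is stable if $\epsilon\le c_*\kappa$.*
2. *As $\epsilon/\kappa\to\infty$,*
$$\frac{\omega_c}\kappa\to\frac53,\qquad\sqrt{\frac{\omega_c-\kappa}{\epsilon}}\;P'(\omega_c+)\to-1 .$$
*Hence, for $\epsilon\ge C_*\kappa$, the soliton is unstable on an interval to the right of $\omega_c$.*

*Proof of Part 1.* Put $e=\epsilon/\omega$ and $r=\kappa/\omega$. Theorem 1 gives $r<\frac12+e$. In the variables $\tilde p=\sqrt e\,p$, $\tilde q=q/q_0$ and $\sigma=eq_0^2$, system (4) is
$$(-e\Delta+1-r)\tilde p=(\tilde p^2+3\sigma\tilde q^2)\tilde p,\qquad(-e\Delta+1+r)\tilde q=(3\tilde p^2+\sigma\tilde q^2)\tilde q,$$
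with $\tilde q_0=1$. By (21) and $\tilde q\le p/p_0$, the soliton converges as $e\to0$, uniformly in $r$, to the one-site solution with $\tilde p_0^2=(1+2r)/4$ and $\sigma=(1-2r)/4$.

The linearization in $(\tilde p,\tilde q,\sigma)$ at this solution is invertible for $0\le r\le\frac34$, including the bifurcation value $r=\frac12$. Indeed, it is diagonal with entries $1\mp r$ away from $n=0$. At $n=0$ the equations are a linear system for $(\tilde p_0^2,\sigma)$ with determinant $-8$.

Hence $P=\omega\,\Pi(e,r)$ with $\Pi$ analytic and $\Pi(0,r)=1$. It follows that $P'=\Pi-e\Pi_e-r\Pi_r=1+O(e)$.

*Proof of Part 2.* Fix $k$, let $a_c=k_*^{-1}(k)$, and take $\phi$, $\chi$ and $L$ at $a_c$. We solve (4) for $(p,q/q_0,a)$ in terms of $\sigma=q_0^2$ near $\sigma=0$. The linearization is invertible because $k_*'\ne0$, by (22). By Theorem 1 this local branch is the asymmetric branch near $\omega_c$.

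Put $\psi=3L^{-1}(\phi\chi^2)$. To first order, $a=a_c+a_1\sigma$ and $p=\phi+\sigma(\psi+a_1\partial_a\phi)$. Solvability of the second equation of (4) gives
$$a_1\sum(6\phi\,\partial_a\phi-1)\chi^2=-\sum(\chi^2+6\phi\psi)\chi^2.\tag{24}$$
If $a_1\neq0$, then
$$P'(\omega_c+)=4\sum\phi\,\partial_a\phi+\frac2{a_1}\sum(\chi^2+2\phi\psi).\tag{25}$$

Now let $k\to0$. Then $\delta=\sqrt{a_c}\to0$ and $z_0\to1$. From (6) and (7),
$$\phi_0^2-a_c=2(1-z_0),\qquad\frac{\phi_0^2}{2+a_c}\le1-z_0^2\le\frac{\phi_0^2}2,$$
so $\phi_0^2/a_c\to2$. Regard sequences as functions of $y=\delta n$, and write $s=\operatorname{sech}y$. Equation (3) is the standard difference scheme for $w''=w-w^3$, with convergent initial data. Hence $\phi/\delta\to\sqrt2\,s$ locally uniformly. Since $z_n$ decreases, there is also a uniform exponential bound in $y$.

Next, $0<\chi\le\phi/\phi_0$, and $k/a_c<\phi_0^2/a_c$ is bounded. Every limit of $\chi$ is therefore a positive decaying eigenfunction of $\mathcal L=-\partial_y^2+1-6s^2$. Thus $\chi\to s^2$ and $2k/a_c\to3$, which gives $\omega_c/\kappa\to5/3$.

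The even sequences $\delta\,\partial_a\phi$ and $\delta\psi$ solve equations $\delta^{-2}LY=F$ with bounded convergent right-hand sides. They are uniformly bounded. If not, divide by their supremum. It is attained at bounded $y$, because $1-3\phi^2/a_c\ge\frac12$ for large $|y|$. A subsequence would then converge to a nonzero bounded even solution of $\mathcal LY=0$, and there is none.

Solving the limiting equations, we obtain
$$\delta\,\partial_a\phi\to\frac{(ys)'}{\sqrt2},\qquad\delta\psi\to\frac{s^3-2s}{\sqrt2}.$$
The integrals of $s^2,s^4,s^6,s^8$ over $\mathbb R$ are $2,\frac43,\frac{16}{15},\frac{32}{35}$. By dominated convergence, (24) multiplied by $\delta$ tends to $4a_1=\frac{32}5$. Then (25) gives
$$\delta P'(\omega_c+)\to4+\tfrac54\big(\tfrac43-\tfrac{16}3\big)=-1 .$$
Theorem 2 now yields the instability. ∎

The limit $5/3$ is the known threshold of the continuous coupler [7, 8]. Theorem 3 proves, at the two ends of the coupling range, the behaviour observed in [6], whose computations place the changeover near $\epsilon/\kappa=0.35$.

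Theorems 1 and 2 confirm two numerical observations of [5]: the intersite families are always unstable, and the gain-loss parameter raises the symmetry-breaking threshold. Theorem 3 shows that the stability of the asymmetric onsite family reported there does not extend to its whole existence region.

## 5 Conclusion

We have classified the fundamental solitons of the dimer chain (1) for every horizontal coupling and gain-loss parameter. For each centring there is one threshold and one asymmetric branch, which is nondegenerate throughout. All three intersite families are unstable. The asymmetric onsite soliton is the ground state above the threshold, and only a negative slope of its power can destabilize it.

Three questions are not settled here. We have not determined the sign of $P'$ at intermediate parameters. We have not located the oscillatory instability of the antisymmetric onsite soliton. Finally, onsite uniqueness is proved among profiles with nonnegative Fourier transform. This class contains all ground states and the symmetric and asymmetric branches of [5], but we have not shown that it contains every single-humped site-centred solution.

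## References

1. C. M. Bender, S. Boettcher, Phys. Rev. Lett. 80, 5243 (1998).
2. S. Karthiga, V. K. Chandrasekar, M. Senthilvelan, M. Lakshmanan, Phys. Rev. A 94, 023829 (2016).
3. V. V. Konotop, D. E. Pelinovsky, D. A. Zezyulin, Discrete solitons in $\mathcal{PT}$-symmetric lattices, EPL 100, 56006 (2012).
4. N. V. Alexeeva, I. V. Barashenkov, Y. S. Kivshar, Solitons in $\mathcal{PT}$-symmetric ladders of optical waveguides, arXiv:1710.06060.
5. O. B. Kirikchi, N. Karjanto, Discrete solitons dynamics in $\mathcal{PT}$-symmetric oligomers with complex-valued couplings, arXiv:2005.08947.
6. G. Herring, P. G. Kevrekidis, B. A. Malomed, R. Carretero-González, D. J. Frantzeskakis, Symmetry breaking in linearly coupled dynamical lattices, arXiv:0704.3284.
7. E. M. Wright, G. I. Stegeman, S. Wabnitz, Phys. Rev. A 40, 4455 (1989).
8. N. Akhmediev, A. Ankiewicz, Phys. Rev. Lett. 70, 2395 (1993).
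9. B. A. Malomed, Solitons in optical couplers: introduction and perspectives, arXiv:2608.00696.
10. D. E. Pelinovsky, P. G. Kevrekidis, D. J. Frantzeskakis, Physica D 212, 1 (2005).
11. M. Jenkinson, M. I. Weinstein, On-site and off-site bound states of the discrete nonlinear Schrödinger equation and the Peierls–Nabarro barrier, arXiv:1405.3892.
12. C. J. Lustri, P. G. Kevrekidis, S. J. Chapman, Exponential asymptotics for translational modes in the discrete nonlinear Schrödinger model, arXiv:2501.08534.
13. V. Tsiantou, V. Koukouloyannis, K. D. Housiadas, P. G. Kevrekidis, Series approximation of discrete-soliton solutions of the DNLS equation, arXiv:2610.38461.
14. R. L. Frank, E. Lenzmann, Acta Math. 210, 261 (2013).
15. L. Bugiera, E. Lenzmann, J. Sok, On symmetry and uniqueness of ground states for linear and nonlinear elliptic PDEs, arXiv:1908.06774.
16. J. Bernier, E. Faou, SIAM J. Math. Anal. 51, 1607 (2019).
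17. N. G. Vakhitov, A. A. Kolokolov, Radiophys. Quantum Electron. 16, 783 (1973).
18. M. Grillakis, J. Shatah, W. Strauss, J. Funct. Anal. 74, 160 (1987).
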